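# A short proof of the fractional Kohler-Jobin inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolini, de Bonis, Ferone, Piscitelli and Volzone proved that balls minimize the first Dirichlet eigenvalue of the fractional Laplacian among sets of given generalized torsional rigidity. We derive this from Riesz's rearrangement inequality by a short induction, which is applied twice. The proof needs no regularity of the set or of solutions. It also settles the equality case.

## 1. Introduction

Fix $N\ge1$ and $0<s<1$. Let $J(x)=\gamma(N,s)|x|^{-N-2s}$ be the kernel of $(-\Delta)^s$; the value of the positive constant plays no role. For real $u\in L^2(\mathbb R^N)$ put
$$
\mathcal E(u)=\frac12\iint J(x-y)\,(u(x)-u(y))^2\,dx\,dy\in[0,\infty].
$$
Throughout, $D$ and $\Omega$ are nonempty open subsets of $\mathbb R^N$ of finite measure. Functions in $L^2(D)$ are extended by zero, $S(D)$ is the unit sphere of $L^2(D)$, and $\langle f,g\rangle=\int fg$. The first eigenvalue and the generalized torsional rigidity are
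$$
\lambda(D)=\inf_{u\in S(D)}\mathcal E(u),\qquad
Q(\alpha,D)=\sup_{\psi\in L^2(D)}\Big\{2\int\psi+\alpha\int\psi^2-\mathcal E(\psi)\Big\}.
$$
These are the definitions of [1], since the functions of finite energy in $L^2(D)$ form the space $X_0^s(D)$ used there. The usual torsional rigidity is $Q(0,D)$.

**Theorem.** *Let $\alpha<\lambda(\Omega)$, and let $B$ be a ball with $Q(\alpha,\Omega)\le Q(\alpha,B)$. Then*
$$
\lambda(\Omega)\ge\lambda(B).
$$
*Equality holds if and only if $\Omega$ is a translate of $B$ up to a null set.*

### Previous results

For the Laplacian, the inequality was conjectured by Pólya and Szegő (with $\alpha=0$) and proved by Kohler-Jobin [2]. Brasco [3] extended her rearrangement technique to the $p$-Laplacian.

The fractional inequality, for bounded Lipschitz sets and $Q(\alpha,\Omega)=Q(\alpha,B)$, is the main result of [1] (Theorem 5.2 there). To my knowledge, that is the only earlier proof. It has two stages.

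1. The torsion functions of $\Omega$ and $B$ are compared. This uses the nonlocal level-set inequality of Ferone and Volzone [4], their representation of spherical means through the fractional Laplacian in dimension $N+2$, and a result of Dyda [5] on eigenvalues of balls in different dimensions.
2. The rigidity is differentiated in $\alpha$ and in the radius. The radius of the matching ball is shown to decrease with $\alpha$, and its limit as $\alpha\uparrow\lambda(\Omega)$ is identified.

The equality case is left open in [1]. The same two-stage scheme has since been applied to the $p$-Laplacian [6]. The inequality of [1] is an ingredient of the sharp quantitative fractional Faber–Krahn inequality [7].

### What is new

The proof below uses none of the tools in stages 1 and 2. It keeps $\alpha$, $B$ and the dimension fixed. Apart from elementary Hilbert space theory, the inequality needs only the three textbook facts in (1) and (2) below.

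The main observation is that the condition on the rigidities controls the whole Green operator of $\Omega$. Lemma 3 says that a solution in $\Omega$ is less concentrated than a solution in $B$ as soon as its source is less concentrated and its total mass is no larger. For the torsion functions, the mass condition is the hypothesis of the theorem. By self-adjointness, the comparison of the torsion functions then gives the mass condition for *every* nonnegative source. Taking the first eigenfunction as source proves the inequality.

Sections 2 and 3 contain the complete proof of the inequality. Section 4 proves the equality case, which is new. Section 5 gives the new comparison of Green operators and recovers the reverse Hölder inequality of [1].

Some ideas are borrowed. Comparison with a ball of smaller volume under an integral normalization goes back to Chiti [8] and is used in [1]. Iterating Riesz's inequality is classical, see [9]. Galiano [10] iterated it for integrable kernels to compare $\Omega$ with the ball of equal volume.

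## 2. Rearrangements

For a set $E$ of finite measure, $E^*$ is the ball centred at $0$ with the same measure. For $0\le f\in L^2(\mathbb R^N)$, $f^*$ is the symmetric decreasing rearrangement of $f$; it has the same $L^p$ norms as $f$. "Symmetric decreasing" means nonnegative, radial and nonincreasing in $|x|$.

Let $0\le f,h\in L^2(\mathbb R^N)$ and let $k\in L^1(\mathbb R^N)$ be symmetric decreasing. The bathtub principle and the inequalities of Hardy–Littlewood and Riesz [11, Theorems 1.14, 3.4, 3.7] give
$$
\int_{E^*}f^*=\sup_{|F|=|E|}\int_F f, \tag{1}
$$
$$
\langle h,f\rangle\le\langle h^*,f^*\rangle,\qquad
\langle h,k*f\rangle\le\langle h^*,k*f^*\rangle. \tag{2}
$$

For nonnegative measurable $f,g$ on $\mathbb R^N$, write
$$
f\prec g\quad\text{if}\quad\int_E f\le\int_{E^*}g\quad\text{for every set $E$ of finite measure.}
$$
Note that $g$ is not rearranged in this definition. By (1), $f\prec f^*$.

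**Lemma 1.** *Let $0\le f,g,h\in L^2(\mathbb R^N)$, and let $k\in L^1(\mathbb R^N)$ be symmetric decreasing. If $f\prec g$, then*
$$
\text{(a)}\ \ \langle h,f\rangle\le\langle h^*,g\rangle,\qquad\qquad\text{(b)}\ \ k*f\prec k*g.
$$

*Proof.* By (1), the integral of $f^*$ over any centred ball is at most that of $g$. By the layer-cake formula, $\langle\varphi,f^*\rangle\le\langle\varphi,g\rangle$ for every symmetric decreasing $\varphi$. Taking $\varphi=h^*$ and using (2) gives (a).

The function $k*1_{E^*}$ is also symmetric decreasing. Indeed, $k$ is a superposition of indicators of centred balls, and the overlap of two balls does not increase as their centres move apart. Hence (2) gives
$$
\int_E k*f\le\langle k*1_{E^*},f^*\rangle\le\langle k*1_{E^*},g\rangle=\int_{E^*}k*g.\qquad\square
$$

## 3. Proof of the inequality

If $\lambda(B)\le\alpha$, then $\lambda(B)<\lambda(\Omega)$ and there is nothing to prove. So assume $\alpha<\min\{\lambda(\Omega),\lambda(B)\}$, and centre $B$ at $0$.

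For $\alpha<\lambda(D)$ and $f$ square integrable on $D$, put
$$
q(D,f)=\sup_{u\in S(D)}\frac{\langle f,u\rangle^2}{\mathcal E(u)-\alpha}. \tag{3}
$$
Writing $\psi=tu$ in the definition of $Q$ and maximizing over $t\in\mathbb R$ shows that $Q(\alpha,D)=q(D,1)\in(0,\infty)$.

### Step 1. Truncating the kernel

Let $J_n=\min\{J,n\}$ and $m_n=\int J_n$. The kernel $J_n$ is bounded, integrable and symmetric decreasing, and $m_n\to\infty$. Define $\mathcal E_n,\lambda_n,q_n$ as above, with $J_n$ in place of $J$. Then $\mathcal E_n\uparrow\mathcal E$ by monotone convergence, and expanding the square gives
$$
\mathcal E_n(u)=m_n\|u\|_2^2-\langle u,J_n*u\rangle. \tag{4}
$$
The next lemma is a routine instance of monotone convergence of quadratic forms.

**Lemma 2.** *We have $\lambda_n(D)\uparrow\lambda(D)$, and $\lambda(D)$ is attained by a nonnegative function. If $\alpha<\lambda(D)$, then $q_n(D,f)\to q(D,f)$.*

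*Proof.* Consider any $u_n\in S(D)$ with $\mathcal E_n(u_n)$ bounded. Along a subsequence, $u_n\rightharpoonup u$ weakly in $L^2(D)$ and $\mathcal E_n(u_n)\to\ell$. For fixed $i$, the kernel $J_i(x-y)$ is square integrable on $D\times D$, so it defines a compact operator on $L^2(D)$. By (4),
$$
\ell\ge\lim_n\mathcal E_i(u_n)=m_i-\langle u,J_i*u\rangle=\mathcal E_i(u)+m_i\big(1-\|u\|_2^2\big).
$$
Both terms on the right are nonnegative. Letting $i\to\infty$ gives
$$
u\in S(D),\qquad\mathcal E(u)\le\ell. \tag{5}
$$

Now $\lambda_n(D)$ increases with $n$ and is at most $\lambda(D)<\infty$. Since $\mathcal E_n(|v|)\le\mathcal E_n(v)$, we can choose $u_n\ge0$ in $S(D)$ with $\mathcal E_n(u_n)\le\lambda_n(D)+1/n$. Then (5) gives $u\ge0$ with
$$
\lambda(D)\le\mathcal E(u)\le\lim_n\lambda_n(D)\le\lambda(D).
$$
This proves the first sentence of the lemma.

For large $n$ we thus have $\alpha<\lambda_n(D)$, and the finite numbers $q_n(D,f)$ decrease to a limit $L\ge q(D,f)$. If $L=0$ we are done. Otherwise choose $u_n\in S(D)$ with $\langle f,u_n\rangle^2/(\mathcal E_n(u_n)-\alpha)\to L$. The numerators are bounded, hence so is $\mathcal E_n(u_n)$. By (5), $L=\langle f,u\rangle^2/(\ell-\alpha)\le q(D,f)$. $\square$

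### Step 2. The comparison lemma

Fix $n$ so large that $\alpha<\lambda_n(D)$ for $D=\Omega$ and $D=B$, and put $a=m_n-\alpha$. The operator $K_Du=1_D\,(J_n*u)$ on $L^2(D)$ is self-adjoint and has a nonnegative kernel. So by (4),
$$
\|K_D\|=\sup_{u\in S(D)}\langle u,K_Du\rangle=m_n-\lambda_n(D)<a.
$$
The Green operator is therefore a Neumann series:
$$
G_D=(a-K_D)^{-1}=\sum_{j\ge0}a^{-j-1}K_D^{\,j}.
$$
It is self-adjoint and preserves nonnegativity. We write $G_Df$ for $G_D(1_Df)$, a function that vanishes outside $D$. We have
$$
\|G_D\|\le\frac1{\lambda_n(D)-\alpha},\qquad\langle f,G_Df\rangle=q_n(D,f). \tag{6}
$$
The bound follows from the series. The identity is the Cauchy–Schwarz inequality, with its equality case, for the scalar product $\langle u,(a-K_D)v\rangle$.

**Lemma 3.** *Let $f,g\ge0$ be functions on $\mathbb R^N$, square integrable on $\Omega$ and on $B$ respectively. If*
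$$
f\prec g\qquad\text{and}\qquad\int G_\Omega f\le\int G_Bg,
$$
*then $G_\Omega f\prec G_Bg$.*

*Proof.* Let $v=G_Bg$, so that $av=g+J_n*v$ in $B$. The partial sums of the series for $G_\Omega f$ satisfy
$$
z_0=0,\qquad az_{j+1}=1_\Omega\,(f+J_n*z_j),\qquad z_j\uparrow G_\Omega f.
$$
By monotone convergence it suffices to show that $z_j\prec v$ for all $j$. This is clear for $j=0$. Assume it for $j$, and let $E$ have finite measure.

If $|E|\le|B|$, then $E^*\subset B$, and Lemma 1(b) gives
$$
a\int_Ez_{j+1}\le\int_E(f+J_n*z_j)\le\int_{E^*}(g+J_n*v)=a\int_{E^*}v.
$$
If $|E|>|B|$, then $E^*\supset B$, and
$$
\int_Ez_{j+1}\le\int G_\Omega f\le\int v=\int_{E^*}v.\qquad\square
$$

### Step 3. Applying the lemma twice

Put $c_n=\max\{1,\,q_n(\Omega,1)/q_n(B,1)\}$. Since $\int G_D1=q_n(D,1)$, Lemma 3 applies to the constant functions $f=1$ and $g=c_n$. It gives
$$
G_\Omega1\prec c_n\,G_B1. \tag{7}
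$$
Now let $0\le f\in L^2(\Omega)$. By self-adjointness, (7) and Lemma 1(a),
$$
\int G_\Omega f=\langle f,G_\Omega1\rangle\le c_n\langle f^*,G_B1\rangle=\int G_B(c_nf^*).
$$
Also $f\prec c_nf^*$. So Lemma 3 applies again and gives
$$
G_\Omega f\prec c_n\,G_Bf^*. \tag{8}
$$

Take for $f$ a nonnegative minimizer $u\in S(\Omega)$ of $\mathcal E$. Since $\mathcal E_n(u)\le\lambda(\Omega)$, it follows from (6), (8) and Lemma 1(a) that
$$
\frac1{\lambda(\Omega)-\alpha}\le q_n(\Omega,u)=\langle u,G_\Omega u\rangle
\le c_n\langle u^*,G_Bu^*\rangle\le\frac{c_n}{\lambda_n(B)-\alpha}\int_B(u^*)^2.
$$
By Lemma 2, $\lambda_n(B)\to\lambda(B)$. By the same lemma and the hypothesis $Q(\alpha,\Omega)\le Q(\alpha,B)$, we have $c_n\to1$. Therefore
$$
\lambda(B)-\alpha\le\big(\lambda(\Omega)-\alpha\big)\int_B(u^*)^2\le\lambda(\Omega)-\alpha. \tag{9}
$$
This proves the inequality, and with it the main theorem of [1]. $\blacksquare$

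## 4. The equality case

We need a standard fact, whose proof is included for completeness.

**Lemma 4.** *The minimizer of $\mathcal E$ on $S(D)$ is unique up to sign, and the nonnegative minimizer $u_D$ is positive a.e. in $D$.*

*Proof.* The quadratic form $P(v)=\mathcal E(v)-\lambda(D)\|v\|_2^2$ is nonnegative on $X_0^s(D)$. Hence
$$
P(v)\ge P(v)-P(|v|)=4\iint J(x-y)\,v_+(x)\,v_-(y)\,dx\,dy. \tag{10}
$$
In particular, no minimizer changes sign.

Let $u\ge0$ be a minimizer and let $0\le\eta\in C_c^\infty(D)$. Since $P\ge0$ and $P(u)=0$, we have $P(u-\varepsilon\eta)=\varepsilon^2P(\eta)$. On $Z=\{u=0\}$ we have $(u-\varepsilon\eta)_-=\varepsilon\eta$ for $\varepsilon>0$. So (10) gives
$$
\varepsilon P(\eta)\ge4\int_Z\eta(y)\int J(x-y)\,(u-\varepsilon\eta)_+(x)\,dx\,dy.
$$
Letting $\varepsilon\downarrow0$ and using Fatou's lemma shows that $\eta=0$ a.e. on $Z$. As $\eta$ is arbitrary, $u>0$ a.e. in $D$.

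Consequently no two minimizers are orthogonal, so the linear space $\{P=0\}$ is one-dimensional. $\square$

Suppose that $\lambda(\Omega)=\lambda(B)$ in the theorem, and let $u=u_\Omega$. By (9), $u^*\in S(B)$. Hence
$$
\mathcal E(u^*)\ge\lambda(B)=\mathcal E(u).
$$

We now split the kernel, as in [12, Appendix A]. Let $k=J/(1+J)$, which is integrable and strictly decreasing in $|x|$. The remainder $J-k=J^2/(1+J)$ is symmetric decreasing. Rearrangement increases neither the energy with kernel $k$ nor the energy with kernel $J-k$. For $k$ this follows from (2) and the expansion (4). For $J-k$ it follows in the same way, after truncation and monotone convergence.

Both energies are therefore unchanged when $u$ is replaced by $u^*$. Thus $u^*=u_B$ and $\langle u,k*u\rangle=\langle u^*,k*u^*\rangle$. For a strictly decreasing kernel, this equality in Riesz's inequality forces $u$ to be a translate of $u^*$ (Lieb's theorem, [11, Theorem 3.9]). By Lemma 4, $\Omega=\{u>0\}$ and $B=\{u^*>0\}$ up to null sets. So $\Omega$ is a translate of $B$ up to a null set.

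The converse is immediate from the definition of $\lambda$. $\blacksquare$

## 5. Complements

Nothing in this section is needed for the theorem.

### The matching ball

For each $\alpha<\lambda(\Omega)$ there is exactly one radius $r$ with $Q(\alpha,B_r)=Q(\alpha,\Omega)$, as stated in [1]. To see this, note that the radii with $\alpha<\lambda(B_r)=r^{-2s}\lambda(B_1)$ form an interval $(0,\bar r)$, where $0<\bar r\le\infty$. For $r\ge\bar r$, testing with multiples of $u_{B_r}$ gives $Q(\alpha,B_r)=\infty$. For $r<\bar r$, scaling (3) gives
$$
Q(\alpha,B_r)=r^N\sup_{u\in S(B_1)}\frac{(\int u)^2}{r^{-2s}\mathcal E(u)-\alpha}=r^{N+2s}\,Q(\alpha r^{2s},B_1).
$$
The middle expression is strictly increasing in $r$ and tends to $0$ as $r\downarrow0$. Testing with $u_{B_1}$ shows that it tends to $\infty$ as $r\uparrow\bar r$. The last expression is continuous in $r$, because $Q(\cdot,B_1)$ is convex and finite on $(-\infty,\lambda(B_1))$. The claim follows.

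### Comparison of Green operators

Let $A_D$ be the Dirichlet fractional Laplacian, that is, the self-adjoint operator on $L^2(D)$ with form $\mathcal E$. For $\alpha<\lambda(D)$ put $R_D^\alpha f=(A_D-\alpha)^{-1}(1_Df)$.

**Proposition.** *Let $B$ be any centred ball, let $\alpha<\min\{\lambda(\Omega),\lambda(B)\}$, and put $c=\max\{1,\,Q(\alpha,\Omega)/Q(\alpha,B)\}$. Then, for every $0\le f\in L^2(\Omega)$,*
$$
R_\Omega^\alpha1\prec c\,R_B^\alpha1\qquad\text{and}\qquad R_\Omega^\alpha f\prec c\,R_B^\alpha f^*.
$$

*Proof.* As in (6), $\langle h,R_D^\alpha h\rangle=q(D,h)$ for all $h\in L^2(D)$. By Lemma 2 and polarization, $G_D\to R_D^\alpha$ in the weak operator topology as $n\to\infty$. Also $c_n\to c$. Relations (7) and (8) were proved without any hypothesis on $Q$, and they pass to the limit. $\square$

The comparison of torsion functions at equal rigidities is [1, Theorem 5.1]. The comparison for general $f$ is a Talenti-type theorem in which the ball of equal rigidity replaces the ball of equal volume.

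### The reverse Hölder inequality

Let $B$ be the centred ball with $\lambda(B)=\lambda(\Omega)=:\lambda$. The equality case of the theorem rules out $Q(\alpha,\Omega)<Q(\alpha,B)$ for every $\alpha<\lambda$. So the proposition gives
$$
\frac{R_\Omega^\alpha1}{Q(\alpha,\Omega)}\prec\frac{R_B^\alpha1}{Q(\alpha,B)}.
$$
For $D=\Omega$ and $D=B$ we have $Q(\alpha,D)=\int R_D^\alpha1$. By the spectral theorem and Lemma 4, $(\lambda-\alpha)R_D^\alpha1\to\|u_D\|_1\,u_D$ in $L^2(D)$ as $\alpha\uparrow\lambda$. Hence $u_\Omega/\|u_\Omega\|_1\prec u_B/\|u_B\|_1$. Lemma 1(a), duality and scaling now give, for $1<p\le\infty$,
$$
\frac{\|u_\Omega\|_p}{\|u_\Omega\|_1}\le\frac{\|u_B\|_p}{\|u_B\|_1}
=\Big(\frac{\lambda(\Omega)}{\lambda(B_1)}\Big)^{\frac N{2s}\left(1-\frac1p\right)}\frac{\|u_{B_1}\|_p}{\|u_{B_1}\|_1}.
$$
This is [1, Theorem 6.1], with the same constant.

### Other operators

Section 3 does not use scaling. It needs only bounded, integrable, symmetric decreasing kernels $J_n$ with $m_n\to\infty$, whose energies increase to an energy $\mathcal E$ that is finite on $C_c^\infty$. The inequality therefore holds for every nonintegrable symmetric decreasing kernel $J$ with $\int\min\{1,|x|^2\}J(x)\,dx<\infty$.

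One may also take for $J_n$ the heat kernel at time $1/n$, multiplied by $n$. Then $\mathcal E_n$ has Fourier multiplier $n(1-e^{-|\xi|^2/n})$, which increases to $|\xi|^2$. So Section 3 also proves Kohler-Jobin's classical inequality for bounded Lipschitz sets.
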